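# A short proof of the center classification for quintic $\mathbb Z_2$-equivariant systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Cai and Sun showed that the centers at $(\pm1,0)$ of a ten-parameter family of linear-plus-quintic vector fields are covered by forty-two explicit conditions. We give a short proof that needs no computer algebra. One factorization of a binary sextic, followed by a count of degrees, produces thirty-nine of the conditions from a single formula.

## 1. Introduction

Consider the real system

$$
\begin{aligned}
\dot x&=-\tfrac\delta4x-(a_1+1)y+\tfrac\delta4x^5+a_1x^4y+a_2x^3y^2+a_3x^2y^3+a_4xy^4+a_5y^5,\\
\dot y&=-\tfrac14x+(\delta-a_6)y+\tfrac14x^5+a_6x^4y+a_7x^3y^2+a_8x^2y^3+a_9xy^4+a_{10}y^5 .
\end{aligned}\tag{1}
$$

The problem is to decide when $(1,0)$ is a center.

**Known results.** Romanovski, Fernandes and Oliveira [5] treated the subfamily $a_1=-1$, $a_5=0$ by computer algebra and found four families. Related work is in [3].

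Li, Cai and Sun [4] obtained the full classification, and theirs is the only proof I know. It treats the strata $a_6=0$ and $a_1=-1$, and the signs of a discriminant, separately. It produces 69 parameter families, reduces them to 42 by 27 substitutions, and examines 47 further degenerate layers. As the authors state, not all certificates for these computations are in their text. Sufficiency uses several different constructions and 38 sets of certificate data.

**What is new.** The theorem is theirs, and the proof below is the contribution. It rests on three changes.

1. We work with binary forms on $\mathbb P^1$. Only one degenerate stratum then needs separate treatment.
2. We descend to the field of *all* rational functions invariant under the local involution. Its generator is not a proper power, which removes composite maps at the outset.
3. We prove one factorization that holds for every degree of the generator and allows poles to collide. It replaces the row reductions, the record-by-record reconstruction and the boundary analysis. It also gives sufficiency for thirty-nine families in one paragraph.

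**Credit.** Lemma 1 is a version of Cherkas's criterion [1], and the use of Lüroth's theorem follows Christopher [2]. The differentials $\omega,\theta$, and the idea of comparing residues along fibers with the Riemann–Hurwitz formula, come from [4]. Factorizations like (3) appear there as sufficiency certificates for conditions 14–42. Here we show directly that they are forced. No result of [4] is used.

## 2. The theorem

Put $c=a_1+1$, $g=a_6$, $M=4a_1+2a_7$ and

$$
p=\sum_{j=1}^5a_js^j,\qquad A=\tfrac14+\sum_{j=1}^5a_{j+5}s^j-sp,\qquad B=-\tfrac14-gs+cs^2 .
$$

The pair $(A,p)$ determines $a_1,\dots,a_{10}$. We regard $A$ and $B$ as binary forms of degrees 6 and 2, so a drop in degree counts as a root at $s=\infty$. The same convention applies to their factors. For example, $1+bs$ has degree one even if $b=0$.

The first three conditions are:

* $\mathcal C_1$: $\ B\,(A'+(M+6)p)+A\,(g+Mcs)\equiv0$.
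* $\mathcal C_2$: $\ A$ is even and $p$ is odd, that is, $a_2=a_4=a_6=a_8=a_{10}=0$.
* $\mathcal C_3$: $\ c=g=0$, $\ p=\frac12(UW-1)W'$ and $A=\frac14+SW-\frac32UW^2$, where $W=s^2-\frac23Ts^3$ and $S,T,U\in\mathbb R$.

Conditions $\mathcal C_4,\dots,\mathcal C_{42}$ correspond to the numbered entries of Tables 1 and 2, which we call *rows*. In each row $g\neq0$, and

$$
\mu=\frac{4g}{b_1+b_2},\qquad z=\mu s,\qquad l_i=1+b_iz .
$$

**Table 1.** Here $Q=l_3$, $K=1$ and $c_i=c\,(1-b_3/b_i)$.

| $W=N/V$ | row, $E$, $(b_1,b_2,b_3)$ |
|---|---|
| $l_2l_3/l_1^2$ | **4** $l_1l_2$ (0,1,−1); **8** $l_2^2$ (−1,3,−5); **9** $l_2l_3$ (1,5,−3); **10** $l_1l_3$ (1,3,−1); **11** $l_3^2$ (3,7,−1); **12** $l_1l_3^3$ (1,2,0); **13** $l_3^4$ (5,9,1) |
| $l_3^2/(l_1l_2)$ | **5** $l_1l_3$ (−3,5,1); **6** $l_1^2$ (−1,3,1); **7** $l_1^3l_3$ (−1,7,3) |
| $l_2^2l_3/l_1^3$ | **14** $l_1l_2l_3$ (1,3,−3); **15** $l_1^2l_3$ (3,7,−5); **19** $l_2l_3^2$ (1,2,−1); **20** $l_1l_3^2$ (5,9,−3); **21** $l_3^3$ (7,11,−1) |
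| $l_2l_3^2/l_1^3$ | **16** $l_2^2l_3$ (−1,7,−5); **17** $l_1l_2l_3$ (1,9,−3); **18** $l_1^2l_3$ (3,11,−1); **22** $l_3^3$ (5,13,1) |
| $l_3^3/(l_1l_2^2)$ | **25** $l_2^2l_3$ (11,−1,3); **26** $l_1l_2l_3$ (2,−1,0); **27** $l_1^2l_3$ (−5,7,3); **28** $l_2l_3^2$ (5,−1,1); **29** $l_1l_3^2$ (7,−5,−1) |
| $l_2^3l_3/l_1^4$ | **30** $l_2l_3$ (3,7,−9); **31** $l_1l_3$ (1,2,−2); **34** $l_3^2$ (7,11,−5) |
| $l_2l_3^3/l_1^4$ | **32** $l_2l_3$ (1,13,−3); **33** $l_1l_3$ (1,4,0); **35** $l_3^2$ (5,17,1) |
| $l_3^4/(l_1l_2^3)$ | **37** $l_2l_3$ (15,−1,3); **38** $l_1l_3$ (11,−5,−1) |
| $l_2^{5-e}l_3^e/l_1^5$ | **38+e** $l_3$ $(5,\,5+4e,\,4e-15)$, for $e=1,2,3,4$ |

**Table 2.** Here $Q=1+b_3z+tz^2$ with real $t\ne t_0$, and there is no $l_3$.

| row | $W=N/V$ | $E$ | $(b_1,b_2,b_3)$ | $t_0$ | $K$ | $c_i$ |
|---|---|---|---|---|---|---|
| **23** | $l_2Q/l_1^3$ | $l_2Q$ | (1,5,−2) | 13 | $1+\frac{7t+5}{t-13}z$ | $c_1=c\,\frac{13-t}6$ |
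| **24** | $l_2Q/l_1^3$ | $l_1Q$ | (1,3,0) | 3 | $1+\frac{4t}{t-3}z$ | $c_2=c\,\frac{3-t}3$ |
| **36** | $l_2^2Q/l_1^4$ | $Q$ | (3,7,−2) | 33 | $1+\frac{11t+21}{t-33}z$ | $c_1=c\,\frac{33-t}{24}$, $c_2=c\,\frac{33-t}{28}$ |

Let $d=\deg N=\deg V$ and $r=(6-\deg E)/d$. Let $F$ and $G$ be real homogeneous polynomials of degree $r$ in $N,V$ that equal 1 at $s=0$. Explicitly,

$$
\begin{aligned}
r=1:&\quad F=f_1N+f_0V,\quad G=h_1N+h_0V,\quad f_0+f_1=h_0+h_1=1;\\
r=2:&\quad F=NV+z^2(f_1N+f_0V),\quad G=NV+z^2(h_1N+h_0V).
\end{aligned}\tag{2}
$$

(If $r=2$, then $d=2$ and $N-V$ is a nonzero multiple of $z^2$.) The condition of the row is that, for some such $F,G$,

$$
\boxed{\,-4B=l_1l_2,\qquad 4A=EF,\qquad p=\frac{sE\,(cQF-KG)}{l_1l_2Q}\,}\tag{3}
$$

and that, for each $l_i$ absent from the monomial $E$,

$$
h_1=c_if_1\ \text{ if $l_i$ occurs in }V,\qquad h_0=c_if_0\ \text{ if $l_i$ occurs in }N.\tag{4}
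$$

An absent $l_i$ always has $b_i\ne0$, and $c_i$ is the value of $cQ/K$ at its root. So (4) just cancels the factor $l_i$ in the denominator of $p$.

These are the conditions of [4, Appendix A] in factored form, with the same numbering. The appendix below multiplies them out. In [4], $\mathcal C_4$ also allows $g=0$, but those systems lie in $\mathcal C_2$.

**Theorem (Li–Cai–Sun).** *The point $(1,0)$ is an elementary center of (1) if and only if $\delta=0$ and at least one of $\mathcal C_1,\dots,\mathcal C_{42}$ holds. In that case $(-1,0)$ is also an elementary center.*

The eigenvalues at $(1,0)$ are $\delta\pm i$, and the field is odd. So we assume $\delta=0$ from now on and consider only $(1,0)$.

We record two properties of the tables. First, every triple $(b_1,b_2,b_3)$ solves the two linear equations

$$
N'(0)=V'(0),\qquad E'(0)+rV'(0)=l_1'(0)+l_2'(0).\tag{5}
$$

Second,

$$
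\frac{dW}W=\frac{\Omega\,sK\,ds}{l_1l_2Q},\qquad \Omega=W''(0)\neq0 .\tag{6}
$$

In Table 1 this holds because $dW/W$ has exactly three simple poles on $\mathbb P^1$. It therefore has one zero, which is $s=0$ by (5). In Table 2 it follows by differentiating, and $\Omega=2\mu^2(t-t_0)$.

## 3. The center criterion and sufficiency

Define the rational differentials

$$
\omega=d\log\frac{B^3}{A}+\frac{2g\,ds}{B},\qquad \theta=\Big(\frac{cs}B+\frac pA\Big)ds .
$$

At $s=0$ they have the expansions

$$
\theta=(-4s+\cdots)\,ds,\qquad \omega=(-4(M+6)s+\cdots)\,ds.\tag{7}
$$

The left side of $\mathcal C_1$ equals $AB\,((M+6)\theta-\omega)/ds$. Hence **$\mathcal C_1$ holds exactly when $\omega$ and $\theta$ are linearly dependent.**

**Lemma 1.** *The point $(1,0)$ is a center if and only if some holomorphic germ $\sigma\ne\mathrm{id}$ with $\sigma(0)=0$ preserves both $\omega$ and $\theta$. Such a germ is real.*

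*Proof.* With $s=y/x$, system (1) reads

$$
\dot s=B+x^4A,\qquad \dot x/x=-cs+x^4p .
$$

Put $I=\int_0^s(p/A)\,ds$, $\ w=4\log x-4I$ and $Y=-Be^{-4I}/A$. Then $Y(0)=1$, $\ dY/Y=\omega-4\theta$, and

$$
\dot s=-\frac BY\,(e^w-Y),\qquad \dot w=-4B\,\frac{\theta}{ds}.
$$

By (7), the equation $\xi^2/2=-4\int_0^sY\theta$ defines a real analytic coordinate $\xi=4s+\cdots$. Dividing the field by the positive function $-(B/Y)\,d\xi/ds$ gives

$$
\dot\xi=e^w-Y,\qquad \dot w=-\xi .
$$

A germ fixing 0 preserves $\omega$ and $\theta$ exactly when it preserves $Y$ and $\xi^2$. So the only candidate for $\sigma$ is $\xi\mapsto-\xi$. We must show that there is a center exactly when $Y$ is even in $\xi$.

Write $Y=Y_0(\xi^2/2)+Y_1(\xi)$ with $Y_1$ odd. Let $H(\zeta,w)$ be the analytic first integral of the regular equation $d\zeta/dw=Y_0(\zeta)-e^w$ with $H(\zeta,0)=\zeta$. Then

$$
H(\xi^2/2,w)=\tfrac12(\xi^2+w^2)+\cdots,\qquad \frac{d}{dt}H(\xi^2/2,w)=-H_\zeta\;\xi\,Y_1(\xi).
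$$

If $Y_1\equiv0$, this function is a first integral with a nondegenerate minimum, and we have a center. Otherwise its derivative has one strict sign near the equilibrium, off the line $\xi=0$. Then there are no small closed orbits. ∎

**Proof of sufficiency.** It is enough to find a function $W$ with $W'(0)=0\ne W''(0)$ such that $\omega$ and $\theta$ are pull-backs under $W$. The local involution of $W$ then serves as $\sigma$.

For $\mathcal C_1$ take $W=\int_0^s\theta$. For $\mathcal C_2$ take $W=s^2$. For $\mathcal C_3$ take the given $W$, since there $\omega=-dA/A$ and $\theta=p\,ds/A$.

Now take any row. Given (6) and the first two equations of (3), the third is equivalent to

$$
\theta=-\frac4\Omega\,\frac GF\,\frac{dW}W.\tag{8}
$$

So $\theta$ is a pull-back. Let $q$ and $e$ be the exponents of $Q$ in $E$ and $N$, and consider

$$
\omega+d\log\frac F{V^r}+\frac qe\,\frac{dW}W
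=d\log\frac{B^3}{EV^r}+\frac qe\,\frac{dW}W+\frac{2g\,ds}B .
$$

On the right $Q$ cancels. What remains is a combination of $d\log(l_1/l_2)$ and $ds/B$, hence a constant multiple of $ds/B$. The left side vanishes at $s=0$, so the constant is zero. As $F/V^r$ is a polynomial in $W$, the form $\omega$ is a pull-back too. ∎

## 4. Necessity

Assume that $(1,0)$ is a center and that $\mathcal C_1$ fails. Then $\omega$ and $\theta$ are linearly independent.

### 4.1. Descent

Let $\sigma$ be as in Lemma 1, and let

$$
\mathcal F=\{f\in\mathbb C(s): f\circ\sigma=f\}.
$$

This field contains the nonconstant function $\omega/\theta$. By Lüroth's theorem, $\mathcal F=\mathbb C(W)$ for a rational function $W$, which we may replace by any Möbius function of itself. Since $W\circ\sigma=W$, the point $s=0$ is critical for $W$. In particular $d=\deg W\ge2$.

The functions $\omega/dW$ and $\theta/dW$ lie in $\mathcal F$. Hence $\omega=W^*\omega_0$ and $\theta=W^*\theta_0$ for rational differentials $\omega_0,\theta_0$.

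We use two facts repeatedly. A *proper power* is an $a$-th power with $a\ge2$.

**(M)** *If $W(0)\neq\infty$ and $v\in\mathbb C\setminus\{W(0)\}$, then $W-v$ is not a proper power in $\mathbb C(s)$.* Indeed, if $W-v=f^a$, then $(f\circ\sigma)/f$ is a root of unity, and it equals 1 at $s=0$. So $f\in\mathbb C(W)$, which is impossible because $0<\deg f<d$.

**(R)** *Let $e_P$ be the local degree of $W$ at $P$. A pole of order $\nu+1\geq 1$ at $W(P)$ pulls back to a pole of order $e_P\nu+1$ at $P$, and the residue is multiplied by $e_P$. A regular point pulls back to a regular point.* This is immediate in local coordinates.

### 4.2. The case where $B$ has a double root

Here $g^2+c=0$.

If $g\ne0$, then $\omega$ has exactly one multiple pole, and its order is 2. By (R), this point is an entire fiber of $W$, and $2=d\nu+1$ for an integer $\nu$. This is impossible.

So $c=g=0$, $\ \omega=-dA/A$ and $A\theta=p\,ds$. Therefore $A$ and $\int_0^sp\,ds$ lie in $\mathcal F$. Choose $W$ with $W(\infty)=\infty$. Since $\mathbb C(W)$ contains a nonconstant polynomial, $W$ is a polynomial. Thus $A$ and $\int_0^sp\,ds$ are polynomials in $W$.

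If $d\ge4$, both are affine in $W$, which makes $\omega$ and $\theta$ dependent. So $d\le3$. Since $W'(0)=0$ and $p=-s+\cdots$, we may take $W=s^2-\frac23Ts^3$.

If $T=0$, we get $\mathcal C_2$. Otherwise

$$
p=\tfrac12(UW-1)W',\qquad A=\tfrac14+SW+S_2W^2,
$$

and $\deg(A+sp)\le5$ forces $S_2=-\frac32U$. The numbers $T=a_2$, $U=a_3$ and $S=a_7+1$ are real, so $\mathcal C_3$ holds.

### 4.3. The factorization

From now on $-4B=l_1l_2$, where $l_1,l_2$ are distinct complex linear forms equal to 1 at $s=0$.

**Lemma 2.** *At every $P\in\mathbb P^1$:*

1. *$\omega$ has at most a simple pole. If $B(P)\ne0$, its residue is $-\operatorname{ord}_PA$.*
2. *$\theta$ has a pole of order at most $\max(1,\operatorname{ord}_PA)$, and is regular if $A(P)B(P)\ne0$.*
3. *If $B(P)=0\ne A(P)$, then $\omega-4\theta$ has residue 1.*

*Proof.* The polynomial $D=A'+6p$ has degree at most 4. So $D\,ds/A$ has pole order at most $\operatorname{ord}_PA$ at every $P$, including $\infty$. The form $ds/B$ has simple poles at the roots of $B$ and no others. Now use the definition of $\omega$ and the identities

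$$
6\theta=d\log\frac{B^3}A+\frac{3g\,ds}B+\frac{D\,ds}A,\qquad
3(\omega-4\theta)=d\log\frac{B^3}A-\frac{2D\,ds}A.\qquad∎
$$

**Choice of $W$.** The nonzero form $\omega_0$ has only simple poles, and its residues sum to zero. So at some pole the residue is not a negative real number. By (R) and Lemma 2(1), the fiber over this pole consists of roots of $B$. Move this pole to $\infty$, and write $W=N/V$ with coprime forms of degree $d$. Up to exchanging $l_1$ and $l_2$ there are two cases. In each we are still free to add a constant to $W$.

*Case I: $V=l_1^d$.* We make $W$ vanish at the root of $l_2$. Then $N$ also has another root, because $(l_2/l_1)^d$ is not critical at $s=0$.

*Case II: $V=l_1^jl_2^{d-j}$ with $0<j<d$.* There is at most one finite $v\ne W(0)$ for which $N-vV$ is a proper power. Indeed, each such fiber contributes at least $d/2$ to the Riemann–Hurwitz sum $\sum(e_P-1)=2d-2$. The fiber over $\infty$ contributes $d-2$, and the point $s=0$ contributes at least 1. If such a $v$ exists, we move it to $0$. Otherwise we make $N$ prime to $A$.

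In both cases, using (M) in Case I,

$$
N-vV\ \text{ is not a proper power for }\ v\neq0,\ \infty,\ W(0).\tag{9}
$$

Write $N=l_2^{\,i}Q^e$, where the form $Q$ has positive degree, is prime to $B$, and is not a proper power. We have $i\ge1$ in Case I and $i=0$ in Case II.

**Proposition 3.** *There is a factorization*

$$
4A=EF,\qquad E=l_1^ml_2^nQ^q,\qquad rd+m+n+q\deg Q=6,\tag{10}
$$

*where $F$ is homogeneous of degree $r$ in $N,V$. Each of $\omega,\theta$ has the form $(\widetilde G/F)\,dW/W$, with $\widetilde G$ homogeneous of degree $r$ in $N,V$. Moreover:*

* *(a) $r\ge1$, and $r\ge2$ if $q=0$.*
* *(b) In Case I, $n$ and $q$ are not both zero.*
* *(c) In Case II, if $m=n=0$ then $d=2j$.*

*Proof.* Put $\rho_v=-\operatorname{Res}_v\omega_0$. At each point $P$ over $v$ that is not a root of $B$, Lemma 2(1) gives

$$
\operatorname{ord}_PA=e_P\,\rho_v .
$$

For $v\ne0,\infty$, the number $\rho_v$ is a nonnegative integer. It is zero if $v=W(0)$, and otherwise the $e_P$ over $v$ have no common factor, by (9). Likewise $e\rho_0$ is a nonnegative integer, since $Q$ is not a proper power. So $A$ is a monomial in $l_1,l_2,Q$ times $\prod_{v\ne0,\infty}(N-vV)^{\rho_v}$.

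For $v=0,\infty$, let $\nu_v\ge0$ be the least integer such that $\theta_0$ has pole order at most $\nu_v+1$ at $v$. Set

$$
F=\text{const}\cdot N^{\nu_0}V^{\nu_\infty}\prod_{v\ne0,\infty}(N-vV)^{\rho_v}.
$$

If $\nu_v>0$, then (R) and Lemma 2(2) give $\operatorname{ord}_PA\ge e_P\nu_v+1$ at every $P$ over $v$. Hence $F$ divides $A$, which gives (10). The same inequality shows:

$$
\text{every common root of $A$ and $NV$ is a root of $E$.}\tag{11}
$$

At $v\ne0,\infty$, (R) and Lemma 2 bound the pole orders of $\omega_0$ and $\theta_0$ by $\rho_v$. On the $W$-line, the poles of both forms are therefore bounded by the divisor $(0)+(\infty)+\operatorname{div}F$. The differentials with this bound are exactly the $(\widetilde G/F)\,dW/W$.

(a) This space has dimension $r+1$ and contains two independent forms, so $r\ge1$. If $q=0$, then by (11) and Lemma 2 both forms are regular at the roots of $Q$. So $N$ divides both numerators $\widetilde G$, and $r\ge2$.

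(b) If $n=0$, then by (11) and Lemma 2(3) the form $\omega-4\theta$ has a pole at the root of $l_2$. By (R) it also has poles at the roots of $Q$, which lie in the same fiber. These are then roots of $A$, so $q\ge1$ by (11).

(c) By (11) and Lemma 2(3), $\omega-4\theta$ has residue 1 at both roots of $B$. By (R), these residues are in the ratio $j:(d-j)$. ∎

**Normalization.** We first note that

$$
d\ge3\quad\Longrightarrow\quad r=1\ \text{ and }\ q\ge1 .\tag{12}
$$

Otherwise $r\ge2$ by (a). Then (10) gives $d=3$ and $E=1$, contradicting (b) or (c).

Next, $N(0)\ne0$. For $d\ge3$ this holds because $Q$ divides $A$. For $d=2$, the fiber through $s=0$ is that point alone, which settles Case I, where $N=l_2l_3$. In Case II the second critical fiber is a square, so our choice gives $N=l_3^2$ with $l_3(0)\ne0$. Here and below we write $Q=l_3$ when $Q$ is linear.

Rescale so that $Q$ and $W$ equal 1 at $s=0$. By (M), $W$ is not a proper power. Also, equations (5) hold, because they say that $W'(0)=0$ and $A'(0)=g$.

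### 4.4. Counting degrees

We now list the possible pairs $(W,E)$.

**$d\ge3$, Case I.** Suppose first that $\deg Q\ge2$. Adding $e\deg Q\le d-1$ and $q\deg Q\le6-d$ gives $(e+q)\deg Q\le5$. So $\deg Q=2$, $\ e=q=1$ and $d\in\{3,4\}$. These are rows 23, 24 and 36.

If $Q=l_3$, then $W=l_2^{d-e}l_3^e/l_1^d$ with $\gcd(d,e)=1$, and $E$ is a monomial of degree $6-d$ containing $l_3$. For $d=3,4,5$ this gives $12$, $6$ and $4$ pairs. Nineteen of them are rows 14–22, 30–35 and 39–42. The other three are

$$
(N,E)=(l_2^2l_3,\ l_2^2l_3),\qquad(l_2l_3^2,\ l_2l_3^2),\qquad(l_2l_3^2,\ l_1l_3^2).
$$

After renaming $N/l_2$ as $Q$, these belong to rows 23, 23 and 24.

**$d\ge3$, Case II.** By (12), $N$ is not prime to $A$, so by our choice of $W$ we have $e\ge2$. If $\deg Q\ge2$, then (10) forces $d=4$ and $m=n=0$. Then $j=2$ by (c), and $W$ is a square, which is impossible.

So $N=l_3^d$ and $\gcd(j,d)=1$. By (c), $m+n\ge1$, and hence $d\le4$. After exchanging $l_1$ and $l_2$ if necessary, $j=1$. The monomial $E$ has degree $6-d$ and contains $l_3$ and at least one of $l_1,l_2$. These are rows 25–29, 37 and 38.

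**$d=2$.** Suppose that $m=n$ in Case II. Then (5) gives $12g=4g$, so $g=0$ and $W=1/(l_1l_2)$ is even. Thus $\omega$ and $\theta$ are invariant under $s\mapsto-s$, and $\mathcal C_2$ holds. In Case II we may therefore assume $m>n$. Together with (b), this excludes $E=1$.

If $\deg E=2$, then in Case I the monomial $E$ is anything but $l_1^2$. In Case II it is $l_1l_3$ or $l_1^2$. These are rows 4–6 and 8–11.

If $\deg E=4$, then $q\ge1$ by (a). If $V$ divides $E$, or failing that $N$ does, remove this factor from $E$ and multiply $F$ and $\widetilde G$ by it. This gives one of the seven rows just found. If neither divides $E$, then $E$ is $l_1l_3^3$ or $l_3^4$ in Case I, and $l_1^3l_3$ in Case II. These are rows 12, 13 and 7.

### 4.5. End of the proof

The pair $(W,E)$ has the shape of some row. It remains to recover the constants of that row and equations (3) and (4).

Equations (5) are linear and homogeneous in $(l_1'(0),l_2'(0),Q'(0))$. They are independent: the first is nontrivial and is satisfied by $(1,1,\deg Q)$, while the second is not. So this vector is a multiple of the tabulated $(b_1,b_2,b_3)$. The multiple is nonzero because $l_1\ne l_2$. It equals $4g/(b_1+b_2)$ because $l_1'(0)+l_2'(0)=4g$. Hence $g\ne0$, and the $l_i$ are the real forms of the row.

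Since $\sigma$ is real, the function $\overline W$ with conjugate coefficients also generates $\mathcal F$. So it is a Möbius function of $W$. In the rows of Table 2, both take the values $1,\infty,0$ at $s=0$ and the roots of $l_1,l_2$. Thus $\overline W=W$, and $t$ is real.

We have $\theta=(\widetilde G/F)\,dW/W$ and $F(0)=1$. By (7), $\widetilde G(0)\,W''(0)=-4$. So $\Omega=W''(0)\ne0$, which in Table 2 means $t\ne t_0$. With $G=\widetilde G/\widetilde G(0)$ we obtain (8), and hence (3). The forms $F$ and $G$ are real because $A$ and $\theta$ are.

Finally, in every case of §4.4, a factor $l_i$ absent from $E$ is prime to the other two factors of $l_1l_2Q$. Since $p$ is a polynomial, $KG=cQF$ at the root of $l_i$. There $K\ne0$, by (6). This is (4), and the theorem is proved. ∎

## Appendix. The conditions multiplied out

This appendix only translates the factored conditions into the notation of [4].

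The left side of $\mathcal C_1$ is the polynomial $\sum_{k=2}^6R_ks^k$ of [4]. Its coefficients of $1$ and $s$ vanish by (7), and that of $s^7$ vanishes because $\deg(A+sp)\le5$. Condition $\mathcal C_3$ reads

$$
(a_1,\dots,a_{10})=\big(-1,\ T,\ U,\ -\tfrac53TU,\ \tfrac23T^2U,\ 0,\ S-1,\ T-\tfrac23ST,\ -\tfrac12U,\ \tfrac13TU\big),
$$

and the parameter $m$ of [4] is $S-3$.

In any row, every choice of constants satisfying (2) and (4) defines a system (1). Indeed, $p$ is a polynomial by (4), $\ p'(0)=c-1$, and $A'(0)=g$ by (5). Also $\deg(A+sp)\le5$, as one sees by cancelling the factors common to $E$ and $l_1l_2Q$ in

$$
l_1l_2Q\,(A+sp)=E\big[(\tfrac14+gs)QF-s^2KG\big].
$$

Put $\varepsilon=\mu^2/4$. In every row $a_6=g$ and $a_1=-1-b_1b_2\varepsilon$. The other eight coefficients are tabulated below, with trailing zeros omitted.

### Rows with $r=2$

An entry $x_0,\dots,x_4$ means $x_0+\varepsilon(x_1+x_2f_1+x_3f_0)+x_4h$. Here $h$ is whichever of $h_0,h_1$ is left free by (4), if any.

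| row | $a_2/\mu$ | $a_3/\mu^2$ | $a_4/\mu^3$ | $a_5/\mu^4$ | $a_7$ | $a_8/\mu$ | $a_9/\mu^2$ | $a_{10}/\mu^3$ |
|---|---|---|---|---|---|---|---|---|
|4|−1|0,0,0,0,−1|0,0,0,0,−1|0|−1,−1,1,1|−1,−1,1,1|0,0,−1,0,−1|0,0,−1,0,−1|
|5|1|5,−90,3,15,−1|3,−120,6,−30,3|0,−45,3,−45|−1,−6,1,1|1,−20|5,−19,−3,−7,−1|3,−6,−2,−6,3|
|6|1|1,−6,1,3|−1,0,0,−6|0,3,−1,3|−1,−2,1,1|1,−4|1,1,−1,−3|−1,2,0,2|
|8|−5|−3,−66,15,3|9,−72,90,6|0,135,135,−9|−1,−22,1,1|−5,−68,4,4|−3,−3,−3,1|9,90,−18,−6|
|9|−3|13,110,15,−5,−1|15,−120,30,10,−1|0,−225,−225,15|−1,−22,1,1|−3,−108,4,4|13,189,−11,−15,−1|15,270,−30,−18,−1|
|10|−1|1,6,−3,1,−1|1,0,6,2,1|0,−3,−3,1|−1,−2,1,1|−1,−8,2,2|1,1,−7,1,−1|1,4,4,0,1|
|11|−1|5,126,7,3|−3,−168,−14,6|0,63,7,−9|−1,−6,1,1|−1,−52,4,4|5,77,−11,1|−3,−30,6,−6|

### Rows with $r=1$

Put $f_1=-k$. In rows 14, 17 and 26 the constant $h_1$ is free, and we write it as $-12\varepsilon u$, $-36\varepsilon u$ and $2\varepsilon u$ respectively. If both $l_1$ and $l_2$ are absent from $E$, then (4) fixes $k=(c_2-1)/(c_1-c_2)$.

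An entry $x_0,\dots,x_3$ now means $x_0+\varepsilon(x_1+x_2k+x_3u)$. For example, row 19 has $c=-2\varepsilon$, $\ c_1=2c$ and $V-N=3z^2+5z^3$, so (3) gives

$$
\begin{aligned}
p/s&=c(1-z^2)^2-(1+z-z^2-z^3)-ck\,(3z^2+2z^3-5z^4),\\
4A&=1+3z-6z^3-3z^4+3z^5+2z^6+k\,(3z^2+5z^3-9z^4-9z^5+10z^6).
\end{aligned}
$$

| row | $a_2/\mu$ | $a_3/\mu^2$ | $a_4/\mu^3$ | $a_5/\mu^4$ | $a_7$ | $a_8/\mu$ | $a_9/\mu^2$ | $a_{10}/\mu^3$ |
|---|---|---|---|---|---|---|---|---|
|7|3|−3,−42,−48|1,56,96|0,−21,−48|−1,−6,−16|3,−28|−3,45,48|1,−18,−32|
|12|0|0|0|0|−1,1,1|0,1,1|0|0|
|13|1|9,270|11,360|4,135|−5,−134|−15,−476|−15,−499|−5,−170|
|14|−3|−3,18,−36,−144|−1,24,24,−336|0,9,252|−1,−6,12|−3,−32,40|−3,−35,−116,−144|−1,−12,−336,−336|
|15|−5|29,1854,720|105,5400,6240|0,1215,12240|−1,−6,48|−5,−180,320|29,909,−16|105,3618,−1632|
|16|−5|13,−266,1680|−7,504,5600|0,−245,−43120|−1,−38,48|−5,−156,256|13,397,−912|−7,−210,−2464|
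|17|−3|−3,54,−432,−1728|−1,72,2016,2880|0,27,−2160|−1,−6,48|−3,−68,256|−3,−83,−2000,−1728|−1,−30,2400,2880|
|18|−1|5,342,144|−3,216,480|0,243,144|−1,42,48|−1,180,256|5,477,368|−3,54,96|
|19|−1|1,4,6|1,0,4|0,−2,−10|−1,−2,3|−1,−6,5|1,1,−3|1,3,−5|
|20|−3|45,3150,720|−81,−6360,3360|0,−5625,−16560|−1,−6,48|−3,−220,320|45,2125,−656|−81,−5610,−2208|
|21|−1|121,10318|−235,−20328|116,10087|11,1018|79,6684|−191,−16499|101,8778|
|22|1|19,910|31,1560|14,715|−7,−302|−31,−1524|−41,−2075|−17,−870|
|25|3|−3,−66,−144|1,88,96|0,−33,48|−1,−6,−48|3,−52,−64|−3,77,80|1,−30,32|
|26|0|3,−6,−6,−6|−2,4,4,4|0|−1,−3,−3|0,−1,−1|3,2,2,−6|−2,0,0,4|
|27|3|45,−1890,−720|−175,1400,−480|0,18375,20400|−1,−54,−48|3,−68,64|45,605,1424|−175,1050,−2720|
|28|1|1,−10,−12|−1,0,−8|0,5,4|−1,−2,−12|1,−8,−8|1,1,4|−1,4|
|29|−1|37,−1330,−336|−35,2520,1568|0,−1225,−1232|−1,−38,−48|−1,−4,−64|37,109,1168|−35,−70,−1056|
|30|−9|−27,1134,6048|−27,4536,68544|0,5103,199584|−1,−54,96|−9,−756,896|−27,−2403,992|−27,−2430,−6336|
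|31|−2|4,28,12|8,40,40|0,2,34|−1,−2,6|−2,−10,14|4,13,−3|8,31,−17|
|32|−3|−3,78,3744|−1,104,−12480|0,39,13728|−1,−6,96|−3,−92,640|−3,−115,−2848|−1,−42,3520|
|33|0|0|0|0|−1,6,6|0,10,10|0,5,5|0,1,1|
|34|−5|277,32494|1129,112728|−11320,−1327865|(19,2498)/5|(199,20748)/5|(−391,−56287)/5|−1079,−124278|
|35|1|29,1870|(233,15640)/3|(152,10285)/3|−9,−534|(−157,−10340)/3|(−313,−21065)/3|−61,−4130|
|37|3|−3,−90,−288|1,120,−192|0,−45,−288|−1,−6,−96|3,−76,−256|−3,109,−224|1,−42,−192|
|38|−1|85,−4730,−1056|−275,19800,7744|0,−15125,−15136|−1,−86,−96|−1,−156,−256|85,1885,5664|−275,−1650,−13760|
|39|−11|309,39150|4999,527400|18824,1916775|(29,3230)/11|(359,31500)/11|(439,17775)/11|(−4947,−535950)/11|
|40|−7|331,38350|2087,226200|−13066,−1284725|(23,3070)/7|(271,28500)/7|(−263,−28925)/7|(−6367,−645450)/7|
|41|−3|241,26350|(−1211,−98600)/3|(2732,301325)/3|(17,2270)/3|(533,60500)/9|(−991,−84475)/9|(1919,203150)/9|
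|42|1|39,3150|151,12600|194,16275|−11,−830|−79,−6500|−221,−18475|−233,−19550|

For the rows of Table 2, put $\tau=t-t_0$.

| | row 23 | row 24 | row 36 |
|---|---|---|---|
|$a_2/\mu$|$\frac{21-9t}\tau$|$-\frac{4t}\tau$|$\frac{45-13t}\tau$|
|$a_3/\mu^2$|$\frac{3-15t}\tau,\ 15-5t,\ \frac56\tau(t-7)$|$-t,\ t(t-9),\ t\tau$|$-\frac{7t^2-259t+1692}\tau,\ \frac{21}4(t^2-46t+261)$|
|$a_4/\mu^3$|$-\frac{7t+5}\tau,\ 10-10t,\ \frac56(11t^2-114t+7)$|$-\frac{4t^2}\tau,\ 4t(t-1),\ 4t(t-1)$|$-\frac{105t^2-2035t+810}\tau,\ \frac{105}4(3t^2-62t+27)$|
|$a_5/\mu^4$|$0,\ -5t,\ 5t(5t-1)$|$0,\ -t,\ t(3t-1)$|$\frac{648t-392t^2}\tau,\ 21t(14t-27)$|
|$a_7$|$-1,\ t-3,\ 13-t$|$-1,\ t+3,\ 3-t$|$7,\ 207-5t$|
|$a_8/\mu$|$\frac{21-9t}\tau,\ 8t-20,\ 40-8t$|$-\frac{4t}\tau,\ 4+4t,\ 4-4t$|$\frac{83t-1075}\tau,\ 840-60t$|
|$a_9/\mu^2$|$\frac{3-15t}\tau,\ 13t-12,\ -\frac{t^2+52t+307}6$|$-t,\ t^2-3t+1,\ 1-3t$|$\frac{t^2+163t+956}\tau,\ -\frac34(t^2+154t+1001)$|
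|$a_{10}/\mu^3$|$-\frac{7t+5}\tau,\ 6t,\ -\frac{5t^2-126t+25}6$|$-\frac{4t^2}\tau,\ 4t^2$|$\frac{7t^2-397t+486}\tau,\ -\frac{21}4(t^2-58t+81)$|

Rows 13–42 are the formulas of [4, Appendix A], with the same $g,k,u$. The shape parameter called $d$ there is $t$ in rows 23 and 24, and $t/9$ in row 36.

In rows 4–12, [4] uses some of the $a_j$ as free parameters:

| rows | 4 | 5, 9, 10 | 6, 8, 11 | 7 | 12 |
|---|---|---|---|---|---|
| parameters besides $g$ | $a_3,a_7,a_9$ | $a_3,a_4,a_5$ | $a_4,a_5$ | $a_5$ | $a_8$ |

For fixed $g\ne0$, the entries above show that these are invertible affine functions of our free constants. Substituting them into the formulas of [4] returns the remaining entries of the row.
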